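\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\om}{\omega}
\newcommand{\bbar}{\bar{b}}
\newcommand{\cbar}{\bar{c}}
\newcommand{\Sic}{\Sigma^{\mathtt{c}}_1}
\newcommand{\Dec}{\Delta^{\mathtt{c}}_1}
\newcommand{\Dom}{\mathcal{D}om}
\newcommand{\match}{\mathrel{\triangleright}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\id}{id}

\title[Computable functors are interpretations]{A Short Proof that Computable Functors Come from Effective Interpretations}
\author{Claude}
\date{Autonomous unpublished manuscript}

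\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Harrison-Trainor, Melnikov, Miller and Montalb\'an that a structure $\A$ is effectively interpretable in $\B$ exactly when there is a computable functor from $\B$ to $\A$. It needs one lemma, which is an instance of the use principle. We also recover their results on effective uniqueness and on bi-interpretability.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to simplify the proof of a basic theorem of computable structure theory. One can obtain a structure $\A$ from a structure $\B$ by defining it inside $\B$, or by running an algorithm on the copies of $\B$. Harrison-Trainor, Melnikov, Miller and Montalb\'an \cite{HMMM} proved that the two methods have the same power, provided the algorithm also acts functorially on isomorphisms. We recall the two notions before describing the proof.

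As in \cite{HMMM}, languages are computable and relational, and copies of structures have domain $\om$. In particular, all structures are countably infinite.

\subsection*{Effective interpretability}

A \emph{$\Sic$ formula} is a c.e.\ disjunction of finitary existential formulas in a fixed finite set of free variables. We never allow parameters. A relation whose arguments range over $\B^{<\om}$ is \emph{$\Sic$-definable} if, from the lengths of the arguments, one can compute a $\Sic$ formula defining it on arguments of those lengths. It is \emph{$\Dec$-definable} if its complement is $\Sic$-definable as well. For a sequence of relations, the formulas must also be uniform in the index.

The next notion, taken from \cite{Mon14,HMMM}, is the parameter-free form of Ershov's $\Sigma$-definability \cite{Ers96}.

\begin{definition}\label{def:int}
An \emph{effective interpretation} $I$ of $\A=(A;P_0,P_1,\dots)$ in $\B$ is a $\Dec$-definable sequence $(\Dom,\sim,R_0,R_1,\dots)$, consisting of a set $\Dom\subseteq\B^{<\om}$, an equivalence relation $\sim$ on $\Dom$, and $\sim$-invariant relations $R_m$ on $\Dom$, such that $(\Dom;R_0,R_1,\dots)/{\sim}$ is isomorphic to $\A$.
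\end{definition}

In any $\M\cong\B$ the same formulas define a quotient structure $I(\M)\cong\A$. An isomorphism $h\colon\M\to\N$, applied entrywise to tuples, induces an isomorphism $I(h)\colon I(\M)\to I(\N)$. We always compute with elements of quotients through their representatives.

A relation $R$ on $\A$ is \emph{uniformly relatively intrinsically (u.r.i.)\ computable} if a single Turing operator computes $R^{\M}$ from the atomic diagram $D(\M)$ for every copy $(\M,R^{\M})$ of $(\A,R)$. We apply this to maps via their graphs.

\begin{definition}[\cite{Mon14,HMMM}]\label{def:biint}
Effective interpretations $I$ of $\A$ in $\B$ and $J$ of $\B$ in $\A$ form an \emph{effective bi-interpretation} if there are isomorphisms $\alpha\colon I(\B)\to\A$ and $\beta\colon J(\A)\to\B$ for which
\[
\alpha\circ I(\beta)\colon IJ(\A)\to\A
\quad\text{and}\quad
\beta\circ J(\alpha)\colon JI(\B)\to\B
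\]
are u.r.i.\ computable in $\A$ and in $\B$, respectively.
\end{definition}

\subsection*{Computable functors}

Let $\Iso(\B)$ be the category of copies of $\B$ with domain $\om$ and isomorphisms between them.

\begin{definition}[\cite{MPSS,HMMM}]
A \emph{computable functor from $\B$ to $\A$} is a functor $F\colon\Iso(\B)\to\Iso(\A)$ for which there are Turing operators $\Phi$ and $\Phi_*$ with
\[
\Phi^{D(\M)}=D(F(\M))
\quad\text{and}\quad
\Phi_*^{D(\M)\oplus h\oplus D(\N)}=F(h)
\]
for all objects $\M$ and morphisms $h\colon\M\to\N$ of $\Iso(\B)$.
\end{definition}

\begin{theorem}[{\cite[Theorem 5]{HMMM}}]\label{thm:main}
There is an effective interpretation of $\A$ in $\B$ if and only if there is a computable functor from $\B$ to $\A$.
\end{theorem}

Section~\ref{sec:main} contains the whole proof. The work lies in passing from a functor to an interpretation. In \cite{HMMM}, the relations $\Dom$, $\sim$ and $R_m$ are defined by computations, and seven lemmas and a corollary then show that they form an interpretation of $\A$. Finding a $\Sic$ definition of the complement of $\sim$ takes a diagram of four auxiliary copies of $\B$, and transitivity takes a diagram of six. Further lemmas move tuples to initial segments of $\B$, show that the $R_m$ respect $\sim$, and identify the quotient. Harrison-Trainor, Miller and Montalb\'an \cite{HMM} gave a second proof, which extends to Borel functors. It develops a product forcing and, like the first, builds a quotient that is afterwards identified with $\A$.

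We instead start from a surjection $\pi\colon\Dom\to\A$ and pull back equality and the relations of $\A$. Then $\sim$ is an equivalence relation, the $R_m$ respect it, and the quotient is $\A$, all by definition. What is left is to see that $\pi$ is well defined and onto, and that the pullbacks are definable. All three facts come from Lemma~\ref{lem:use}, and one formula handles equality, the relations and their negations together. No forcing or definability theorem is used.

Several ingredients are borrowed. The easy direction, the domain (apart from a time bound), and the idea of reading relations off a finite part of a diagram come from \cite{HMMM}. Comparing two enumerations through the equalities between their entries is part of the forcing in \cite{HMM}. Turning halting computations into existential formulas goes back to \cite{AKMS,Chi90}. Constructing the surjection first is familiar from the $\aleph_0$-categorical case \cite{AZ86} and from the topological representation theorems of Awodey and Forssell \cite{AF13} and Chen \cite[\S8]{Che19}, \cite{Che23}. Chen obtains the analogue of Theorem~\ref{thm:main} for continuous functors, but does not treat effectiveness. De Brecht \cite{dB26} has begun to effectivize that theory by relating computable functors to computable \'etale spaces. Our contribution is to reduce the effective theorem to Lemma~\ref{lem:use} and formula~\eqref{eq:formula} below.

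The shorter argument loses none of the finer information in \cite{HMMM}.

\begin{definition}
An \emph{effective isomorphism} $\Lambda\colon F\to G$ between functors on $\Iso(\B)$ is a family of isomorphisms $\Lambda^{\M}\colon F(\M)\to G(\M)$, uniformly computable from $D(\M)$, that is natural: $\Lambda^{\N}\circ F(h)=G(h)\circ\Lambda^{\M}$ for all $h\colon\M\to\N$.
\end{definition}

We allow interpretations and their composites in the roles of $F$ and $G$. Since $D(\M)$ decides which tuples are representatives and which of these are equivalent, effective isomorphisms can be inverted and composed.

\begin{proposition}[{cf.\ \cite[Proposition 7]{HMMM}}]\label{prop:unique}
Let $I$ be the interpretation built in Section~\ref{sec:main} from a computable functor $F$. Then $F$ is effectively isomorphic to $I$, and to the computable functor $F_I$ that $I$ induces.
\end{proposition}

This is proved in Section~\ref{sec:unique}. Next, computable functors $F$ from $\B$ to $\A$ and $G$ from $\A$ to $\B$ are \emph{pseudo-inverses} if there are effective isomorphisms $\varepsilon\colon FG\to\id$ and $\delta\colon GF\to\id$ with
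\begin{equation}\label{eq:triangle}
G(\varepsilon^{\M})=\delta^{G(\M)}
\quad\text{and}\quad
F(\delta^{\N})=\varepsilon^{F(\N)}
\end{equation}
for all $\M\in\Iso(\A)$ and $\N\in\Iso(\B)$. When such a pair exists, $\A$ and $\B$ are \emph{computably bi-transformable}. In Section~\ref{sec:bi} we deduce the following.

\begin{theorem}[{\cite[Theorem 9]{HMMM}}]\label{thm:bi}
Two structures admit an effective bi-interpretation if and only if they are computably bi-transformable.
\end{theorem}

\subsection*{Classes of structures}

Computable functors and effective isomorphisms are defined in the same way on any isomorphism-closed class of structures with domain $\om$ in a fixed language.

\begin{corollary}
For a computable functor $F\colon\mathfrak{C}\to\mathfrak{D}$ between such classes, a single list of formulas $I$ effectively interprets $F(\M)$ in $\M$ for all $\M\in\mathfrak{C}$, and $I$ is effectively isomorphic to $F$.
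\end{corollary}

\begin{proof}
The formulas of Section~\ref{sec:main} and the algorithm of Section~\ref{sec:unique} depend only on the two languages and the programs $\Phi$ and $\Phi_*$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Each direction is stated as a proposition. The first is routine.

\begin{proposition}\label{prop:easy}
An effective interpretation $I$ of $\A$ in $\B$ induces a computable functor $F_I$ from $\B$ to $\A$, which is effectively isomorphic to $I$.
\end{proposition}

\begin{proof}
For $\M\in\Iso(\B)$, we can decide each relation of $I$ from $D(\M)$ by searching for a witness to its $\Sic$ definition or to that of its complement. Run through $\om^{<\om}$ in a fixed effective order, and let $\tau^{\M}(n)$ be the $n$th $\sim$-class encountered. This is a bijection $\tau^{\M}\colon\om\to I(\M)$, uniformly computable from $D(\M)$. Let $F_I(\M)$ be the pullback of $I(\M)$ along $\tau^{\M}$, and for $h\colon\M\to\N$ put $F_I(h)=(\tau^{\N})^{-1}\circ I(h)\circ\tau^{\M}$. Then $F_I$ is a computable functor and $\tau\colon F_I\to I$ is an effective isomorphism.
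\end{proof}

\begin{proposition}\label{prop:hard}
If there is a computable functor $F$ from $\B$ to $\A$, then there is an effective interpretation of $\A$ in $\B$.
\end{proposition}

\begin{proof}
Let $\Phi$ and $\Phi_*$ compute $F$. We may assume that $\B$ has domain $\om$ and that $\A=F(\B)$.

\medskip
\noindent\textbf{Notation.}
An \emph{enumeration} is a bijection $f\colon\om\to\B$. It is an isomorphism $\B_f\to\B$ for a unique copy $\B_f$, and so gives an isomorphism $F(f)\colon F(\B_f)\to\A$.

The letters $\bbar,\cbar$ denote nonempty tuples from $\B$ without repetitions, that is, nonempty finite initial segments of enumerations. We code a pair $(\bbar,i)$, with $i\in\om$, by appending to $\bbar$ another $i$ copies of its last entry. The equalities among the entries of a tuple tell us whether it is a code and, if so, what $|\bbar|$ and $i$ are.

Let $D(\bbar)$ be the finite partial function giving the truth values at $\bbar$ of those of the first $|\bbar|$ atomic formulas that use only the first $|\bbar|$ variables. Let $\cbar^{-1}\bbar$ be the finite partial function $\{(u,v):b_u=c_v\}$. Both grow as the tuples are extended, and for enumerations $f$ and $g$,
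\begin{equation}\label{eq:unions}
D(\B_f)=\bigcup_{\bbar\subset f}D(\bbar),
\qquad
g^{-1}f=\bigcup_{\bbar\subset f,\ \cbar\subset g}\cbar^{-1}\bbar.
\end{equation}
We query oracles as functions; for total functions this is uniformly equivalent to querying their graphs. A computation that asks for an undefined value does not halt.

\medskip
\noindent\textbf{Comparing two enumerations.}
Write $(\bbar,i)\match(\cbar,j)$ if
\[
\Phi_*^{D(\bbar)\,\oplus\,\cbar^{-1}\bbar\,\oplus\,D(\cbar)}(i)
\text{ halts within $|\bbar|$ steps with output $j$.}
\]
This persists when $\bbar$ and $\cbar$ are extended. For fixed $i$, $j$, $|\bbar|$ and $|\cbar|$, it depends only on finitely many atomic facts about $\bbar\cbar$. Running the machine on each of the finitely many possibilities, we effectively find a finitary quantifier-free formula expressing it.

\begin{lemma}\label{lem:use}
For all enumerations $f,g$ and all $i,j\in\om$,
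\[
F(f)(i)=F(g)(j)
\iff
(\bbar,i)\match(\cbar,j)\text{ for some $\bbar\subset f$ and $\cbar\subset g$.}
\]
\end{lemma}

\begin{proof}
The map $g^{-1}f$ is an isomorphism $\B_f\to\B_g$, and by functoriality the left side says that $F(g^{-1}f)(i)=j$. That is, $\Phi_*^{D(\B_f)\oplus g^{-1}f\oplus D(\B_g)}(i)=j$. A halting computation takes finitely many steps and makes finitely many queries, so by \eqref{eq:unions} this is equivalent to the right side.
\end{proof}

\noindent\textbf{The domain and the map onto $\A$.}
Let $\Dom=\{(\bbar,i):(\bbar,i)\match(\bbar,i)\}$. This set is $\Dec$-definable, indeed by a quantifier-free formula in each length. Define $\pi\colon\Dom\to\A$ by
\[
\pi(\bbar,i)=F(f)(i)\quad\text{for any enumeration $f\supset\bbar$.}
\]
By Lemma~\ref{lem:use} from right to left, the choice of $f$ does not matter. By the other direction, with $f=g=\id$ and $j=i$, every $i$ has $(\bbar,i)\in\Dom$ for a long enough $\bbar\subset\id$. Then $\pi(\bbar,i)=i$, so $\pi$ is onto.

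\medskip
\noindent\textbf{The relations.}
Let $\theta(v_1,\dots,v_n)$ be an atomic or negated atomic formula in the language of $\A$, equality included. Say that $\cbar$ \emph{certifies} $\theta(j_1,\dots,j_n)$ if $\Phi^{D(\cbar)}$ halts on the corresponding bit of the atomic diagram, with the value that makes $\theta(j_1,\dots,j_n)$ true. We claim that for $x_k=(\bbar_k,i_k)\in\Dom$, $1\le k\le n$, we have $\A\models\theta(\pi(x_1),\dots,\pi(x_n))$ if and only if
\begin{equation}\label{eq:formula}
\begin{gathered}
\text{there are $j_1,\dots,j_n\in\om$ and tuples $\cbar$, $\cbar_1\supseteq\bbar_1,\dots,\cbar_n\supseteq\bbar_n$ such that}\\
\text{$(\cbar_k,i_k)\match(\cbar,j_k)$ for every $k$, and $\cbar$ certifies $\theta(j_1,\dots,j_n)$.}
\end{gathered}
\end{equation}

Suppose \eqref{eq:formula} holds, and pick enumerations $g\supset\cbar$ and $f_k\supset\cbar_k$. Then $F(\B_g)\models\theta(j_1,\dots,j_n)$. By Lemma~\ref{lem:use}, the isomorphism $F(g)\colon F(\B_g)\to\A$ sends $j_k$ to $F(f_k)(i_k)=\pi(x_k)$. Hence $\A\models\theta(\pi(x_1),\dots,\pi(x_n))$.

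Conversely, put $j_k=\pi(x_k)$ and suppose $\A\models\theta(j_1,\dots,j_n)$. Pick enumerations $f_k\supset\bbar_k$, so that $F(f_k)(i_k)=F(\id)(j_k)$. By Lemma~\ref{lem:use}, we have $(\cbar_k,i_k)\match(\cbar,j_k)$ for all long enough $\cbar_k\subset f_k$ and $\cbar\subset\id$. Since $\Phi^{D(\B)}=D(\A)$, every long enough $\cbar\subset\id$ also certifies $\theta(j_1,\dots,j_n)$. This proves the claim.

Condition \eqref{eq:formula} is $\Sic$, uniformly in $\theta$: it is a disjunction of finitary existential formulas, indexed by the numbers $j_k$, the lengths of the tuples, and the c.e.\ set of values of $D(\cbar)$ on which $\Phi$ gives the required answer.

Now let $\sim$ and $R_m$ be the pullbacks along $\pi$ of equality and of $P_m$. Since $\pi$ is onto, it induces an isomorphism from $(\Dom;R_0,R_1,\dots)/{\sim}$ to $\A$. The claim gives uniform $\Sic$ definitions of these relations and, through negated $\theta$, of their complements relative to $\Dom$. As $\Dom$ is $\Dec$-definable, so is the sequence $(\Dom,\sim,R_0,R_1,\dots)$. This proves the proposition, and Theorem~\ref{thm:main} follows.
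\end{proof}

\section{Effective uniqueness}\label{sec:unique}

The map $\pi$ is already the natural isomorphism we need.

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
The formulas of $I$ do not depend on the copy of $\B$ used in Section~\ref{sec:main}. So for every $\M\in\Iso(\B)$ we have an isomorphism $\pi^{\M}\colon I(\M)\to F(\M)$, given by $\pi^{\M}(\bbar,i)=F(f)(i)$ for any enumeration $f\colon\M_f\to\M$ extending $\bbar$. To compute it from $D(\M)$, let $f$ list $\bbar$ and then the other natural numbers in increasing order, and run $\Phi_*^{D(\M_f)\oplus f\oplus D(\M)}(i)$.

If $h\colon\M\to\N$ is an isomorphism, then $hf$ is an enumeration of $\N$ extending $h(\bbar)$, and $\N_{hf}=\M_f$. Therefore
\[
\pi^{\N}(h(\bbar),i)=F(hf)(i)=F(h)\bigl(\pi^{\M}(\bbar,i)\bigr).
\]
Thus $\pi\colon I\to F$ is an effective isomorphism, and so is $\pi\circ\tau\colon F_I\to F$.
\end{proof}

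\section{Proof of Theorem~\ref{thm:bi}}\label{sec:bi}

Assume that $\A$ and $\B$ have domain $\om$. We first put \eqref{eq:triangle} in a form that resembles Definition~\ref{def:biint}.

\begin{proposition}\label{prop:triangle}
Let $F\colon\Iso(\B)\to\Iso(\A)$ and $G\colon\Iso(\A)\to\Iso(\B)$ be functors, with natural isomorphisms $\varepsilon\colon FG\to\id$ and $\delta\colon GF\to\id$. Then \eqref{eq:triangle} holds if and only if there are isomorphisms $\alpha\colon F(\B)\to\A$ and $\beta\colon G(\A)\to\B$ with
\begin{equation}\label{eq:components}
\varepsilon^{\A}=\alpha\circ F(\beta)
\quad\text{and}\quad
\delta^{\B}=\beta\circ G(\alpha).
\end{equation}
\end{proposition}

\begin{proof}
Suppose $\alpha$ and $\beta$ satisfy the first equation of \eqref{eq:components}. That equation and the naturality of $\delta$ give
\[
\beta\circ G(\varepsilon^{\A})=\beta\circ G(\alpha)\circ GF(\beta)
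\quad\text{and}\quad
\beta\circ\delta^{G(\A)}=\delta^{\B}\circ GF(\beta).
\]
So they satisfy the second equation exactly when $G(\varepsilon^{\A})=\delta^{G(\A)}$.

Given \eqref{eq:triangle}, we thus obtain \eqref{eq:components} by choosing any $\beta$ and setting $\alpha=\varepsilon^{\A}\circ F(\beta)^{-1}$. Given \eqref{eq:components}, the natural families $G(\varepsilon^{\M})$ and $\delta^{G(\M)}$ agree at $\M=\A$, hence at every copy of $\A$. The other half of \eqref{eq:triangle} follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bi}]
Start either from effective interpretations $I$ of $\A$ in $\B$ and $J$ of $\B$ in $\A$, or from computable functors $F$ from $\B$ to $\A$ and $G$ from $\A$ to $\B$. Propositions~\ref{prop:easy} and~\ref{prop:unique} supply the other pair, together with effective isomorphisms $p\colon I\to F$ and $q\colon J\to G$. We show that $I,J$ form an effective bi-interpretation if and only if $F,G$ are pseudo-inverses.

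First, an isomorphism $e\colon IJ(\A)\to\A$ is u.r.i.\ computable if and only if it is the component at $\A$ of an effective isomorphism $IJ\to\id$. Indeed, the copies of $(\A,e)$ are the pairs $(\M,\,h\circ e\circ IJ(h)^{-1})$ for isomorphisms $h\colon\A\to\M$. If one operator computes the second coordinate from $D(\M)$, then that coordinate is independent of $h$, and these maps form a natural family. Conversely, a natural family with component $e$ at $\A$ has exactly these components.

Next, $r^{\M}=p^{G(\M)}\circ I(q^{\M})$ defines an effective isomorphism $r\colon IJ\to FG$. The isomorphisms $I(\B)\to\A$ and $J(\A)\to\B$ are precisely the maps $\alpha'=\alpha\circ p^{\B}$ and $\beta'=\beta\circ q^{\A}$, for isomorphisms $\alpha\colon F(\B)\to\A$ and $\beta\colon G(\A)\to\B$. By the naturality of $p$,
\[
\alpha'\circ I(\beta')=\alpha\circ p^{\B}\circ I(\beta)\circ I(q^{\A})=\alpha\circ F(\beta)\circ r^{\A}.
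\]
Hence $\alpha'\circ I(\beta')$ is u.r.i.\ computable if and only if $\alpha\circ F(\beta)=\varepsilon^{\A}$ for some effective isomorphism $\varepsilon\colon FG\to\id$. Symmetrically, $\beta'\circ J(\alpha')$ is u.r.i.\ computable if and only if $\beta\circ G(\alpha)=\delta^{\B}$ for some effective isomorphism $\delta\colon GF\to\id$. Proposition~\ref{prop:triangle} now gives the theorem.
\end{proof}

\end{document}
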